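\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathscr S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\m}{\mathbf m}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\bT}{\bm\Theta}
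\newcommand{\bG}{\bm\Gamma}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\err}{\operatorname{err}}

\title{Exact Moment Closures of Nonlinear PDEs:\\
Linearity and Direct Recovery from Few Irregular Snapshots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Yang, Kevrekidis and Zhu combined Neural ODEs with Stiefel manifold
optimization to learn linear coordinates in which the moments of a PDE close.
Their evidence was numerical, and they left nonlinear coordinates and noisy
data open. We prove that, for any autonomous analytic local evolution equation
in any dimension, nonlinear coordinates yield no further closures. Every exact
closure valid on an open set of localized data is locally a function of one
maximal linear closure. We also characterize the functions of the moments that
can be modeled exactly with finitely many latent variables. We then give a
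direct algorithm that finds the maximal closure, its dimension and its
equations. For $n$ moments and nondegenerate random sampling, it is almost
surely exact from $n+1$ snapshot pairs, however long the gaps, whereas $n$ pairs
admit infinitely many false laws. For $N$ pairs with noise level $\sigma$ it
attains the optimal rate $\sigma/\sqrt N$, while the Stiefel loss is
inconsistent. For the trapped quintic nonlinear Schr\"odinger equation, six
snapshots of one generic trajectory suffice. For Fisher--KPP fronts, only
functions of the amplitude have exact finite-dimensional models.
\end{abstract}

\section*{Lead Paragraph}
\textbf{The mass, position and width of a nonlinear wave sometimes obey a closed
system of ordinary differential equations. When they do not, one may hope that a
neural network will find nonlinear combinations that do. We show that, for
localized waves governed by local equations, such a search can only rediscover
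functions of linear combinations that already close. All of those combinations
can be computed from a few irregularly timed measurements, with no training and
with a guarantee against noise.}

\section{Introduction}

The method of moments replaces a PDE by equations for a few integrals of its
solution. It gives exact reductions of certain nonlinear Schr\"odinger (NLS)
equations~\cite{PTM} and approximate reductions of the Fisher--KPP (FKPP)
equation~\cite{BCP}. Its main difficulty is closure: the time derivative of a
moment usually involves new moments.

Yang et al.~\cite{Yang} sought closures from data by sparse
regression~\cite{SINDy}. Chen, Yang, Kevrekidis and Zhu~\cite{CYKZ} removed the
need for derivative estimates by using Neural ODEs~\cite{NODE}. They recovered a
closing linear transformation for the quintic NLS equation from $4{,}000$
irregular samples, and fitted an approximate model for FKPP fronts. As open
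directions they listed noisy data, higher-dimensional PDEs and, with particular
emphasis, nonlinear closing transformations.

This paper addresses these questions for exact closures.
\begin{enumerate}
\item \textbf{Nonlinear transformations add nothing.} Every exact closure is
locally a function of the largest linearly closed family of moments. Latent
variables help only for functions of moments that satisfy linear ODEs with
constant coefficients (Theorem~\ref{thm:linear}).
\item \textbf{The closure is determined by $n+1$ snapshot pairs}, where $n$ is
the number of moments, and this count is sharp (Theorem~\ref{thm:count}).
\item \textbf{It can be computed directly and at the optimal noise rate.} The
algorithm uses contour integrals and one symmetric eigenvalue problem. It needs
neither an initial guess nor the dimension of the closure
(Theorem~\ref{thm:alg}).
\item \textbf{FKPP fronts have no exact closure beyond the amplitude}, among
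polynomial moments of any order (Theorem~\ref{thm:fkpp}).
\end{enumerate}

A linear closure is an invariant subspace of the Koopman operator, and the work
closest to items 2 and 3 is in that language. Haseli and Cort\'es~\cite{SSD}
identify the maximal invariant subspace of a dictionary, for a fixed time step,
in the limit of dense sampling. Chen, Mezi\'c and Tang~\cite{CMT} prove almost
sure convergence of a related method for noiseless discrete-time data, and
Conradie et al.~\cite{Conradie} give computable measures of non-invariance.
Irregular times are treated through nonconvex optimization by Askham and
Kutz~\cite{AK} and by Cho and Sowers~\cite{CS}. We know of no earlier sharp
sample count or noise rate for extracting the invariant part of a non-invariant
dictionary from irregular data. Concerning item 1, exact nonlinear reductions of
general ODEs are studied under the name of lumping~\cite{LRT}. The collapse to
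the linear case that we prove is a consequence of spatial locality.

Several tools are borrowed. Torsion modules and the descending chain in
Section~\ref{sec:linear} come from control theory~\cite{Fliess,AMP}, and lower
bounds by the Borsuk--Ulam theorem from~\cite{DHM}. Random sampling as a cure for
aliasing goes back to~\cite{SS}, and counting generic experiments
to~\cite{Sontag}. The contour step is that of Delves and Lyness~\cite{DL}; see
also~\cite{Beyn}. The noise bias of least-squares snapshot fits, and its
correction, are studied in~\cite{Dawson,Hemati}.

Section~\ref{sec:background} fixes the setting. Section~\ref{sec:method}
develops the method and its guarantees, and Section~\ref{sec:examples} applies
them to the three examples of~\cite{CYKZ}. Section~\ref{sec:conclusion}
concludes. All results are analytical; we report no computations.

\section{Background and motivation}\label{sec:background}

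\textbf{Nonlinear Schr\"odinger equation.} Our first model is
\begin{equation}\label{eq:nls}
iu_t=-\tfrac12u_{xx}+\tfrac12x^2u+g_0|u|^4u,\qquad g_0\ge0 .
\end{equation}
It has a global, reversible flow on the Schwartz space $\Sch$, smooth in time
and real-analytic in the data. This is standard. The energy bounds
$\|u\|_\infty$, Gronwall's inequality then controls $\|u\|_{H^k}+\|x^ku\|_2$ for
every $k$, and the analytic implicit function theorem applies to Duhamel's
formula in these norms.

\textbf{Fisher--KPP equation.} Our second model is
\begin{equation}\label{eq:fkpp}
u_t=Du_{xx}+\rho u(1-u),\qquad D,\rho>0 .
\end{equation}
A \emph{front} is a function $u=u_-\chi+v$ with $u_->0$ and $v\in\Sch$, where
$\chi$ is a fixed smooth function equal to $1$ for $x\le0$ and to $0$ for
$x\ge1$. The amplitude obeys $\dot u_-=\rho u_-(1-u_-)$. The remainder $v$ solves
a semilinear heat equation with a compactly supported source, so it depends
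smoothly on time and on the data.

\subsection{The method of moments}

Consider more generally
\begin{equation}\label{eq:pde}
u_t=P(x,u,\partial u,\dots),\qquad u(\cdot,t)\in\Sch(\R^d;\R^\nu),
\end{equation}
with complex fields split into real and imaginary parts. The \emph{jet} of $u$
at $x$ is the list of values of $u$ and of finitely many of its derivatives. A
function of $x$ and the jet is \emph{admissible} if it is smooth, is
real-analytic in the jet, vanishes at the zero jet, and grows, with each of its
derivatives, at most polynomially in $x$, uniformly on bounded sets of jets. We
assume that $P$ is admissible.

A \emph{moment} is a functional $F(u)=\int f\,dx$ on $\Sch$ with $f$ admissible.
Its derivative along~\eqref{eq:pde}, $\cL F(u)=dF(u)[P]$, is again a moment.
Initial data range over a nonempty open set $U\subset\Sch$, which may be an
arbitrarily small neighborhood of one profile. We assume that the solution
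$\Phi_tu$ exists for $0\le t\le T$, and that
$\Phi_t(u+\sum_{i\le p}\varepsilon_ih_i)\in\Sch$ is smooth in $(t,\varepsilon)$
for any finite family $h_i\in\Sch$.

Fix linearly independent moments $\m=(m_1,\dots,m_n)^\top$ with span $W$, and
identify $\ba\in\R^n$ with $\ba\cdot\m\in W$. Define
\begin{align*}
W_*&=\text{the largest subspace of $W$ that $\cL$ maps into itself},\\
W_\tor&=\{F\in W:\ p(\cL)F=0\text{ for some polynomial }p\ne0\}\supset W_* .
\end{align*}
Let $r=\dim W_*$, and let the columns of $\bA_*\in\R^{n\times r}$ be an
orthonormal basis of $W_*$. The \emph{maximal linear closure} is
\begin{equation}\label{eq:closure}
\frac{d}{dt}\bA_*^\top\m=\bT_*\bA_*^\top\m .
\end{equation}

For~\eqref{eq:nls}, following~\cite{PTM,CYKZ}, put
\[
I_2=\int x^2|u|^2,\quad V_1=2\int x\operatorname{Im}(\bar uu_x),\quad
K=\frac12\int|u_x|^2,\quad J=\frac{g_0}3\int|u|^6 .
\]
With $E=K+J$, one has~\cite{PTM}
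\begin{equation}\label{eq:virial}
\dot I_2=V_1,\qquad \dot V_1=4E-2I_2,\qquad \dot E=-\tfrac12V_1 ,
\end{equation}
a system with eigenvalues $0,\pm2i$.

\begin{example}\label{ex:1}
For $g_0=0$, the moments $(I_2,V_1,K)$ are closed.
\end{example}
\begin{example}\label{ex:2}
For $g_0=1$, the moments $(I_2,V_1,K,J)$ close after the transformation $E=K+J$.
\end{example}
\begin{example}\label{ex:3}
For FKPP fronts let $M_k=\int x^ku_x\,dx$. The quantities
$\mathcal I_1=M_0=-u_-$, $\mathcal I_2=M_1/M_0$ and
$\mathcal I_3=M_2/M_0-\mathcal I_2^2$ describe amplitude, position and width.
Approximate equations for them appear in~\cite{BCP,CYKZ}.
\end{example}

\subsection{Data-driven discovery of closures via Neural ODEs}

A \emph{snapshot pair} consists of $\bx=\m(v)$ and $\by=\m(\Phi_\tau v)$, for an
unobserved state $v$ and a known gap $\tau$. With linear features, the method
of~\cite{CYKZ} alternates between $\bA$ and $\bT$ in the problem
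\begin{equation}\label{eq:loss}
\min_{\bA^\top\bA=\mathbf I_r}\ \min_{\bT}\ \frac1N\sum_{i=1}^N
\bigl\|\bA^\top\by_i-e^{\tau_i\bT}\bA^\top\bx_i\bigr\|^2 .
\end{equation}
This leaves three difficulties.
\begin{itemize}
\item Only linear transformations are searched, and $r$ must be supplied.
\item The problem is nonconvex, and zero loss need not imply a true closure.
\item Noise makes the minimizer inconsistent. Let the pairs be bounded and
i.i.d., and add independent $\mathcal N(0,\sigma^2\mathbf I)$ errors to $\bx_i$
and $\by_i$. The expected loss gains the term
$\sigma^2(r+\mathbb E\|e^{\tau\bT}\|_F^2)$. Its derivative along
$(\bA_*,\bT_*+\varepsilon\mathbf I)$ at $\varepsilon=0$ is
$2\sigma^2\mathbb E[\tau\|e^{\tau\bT_*}\|_F^2]>0$. Thus the true closure is not a
critical point of the limiting loss.
\end{itemize}

\section{Proposed Method}\label{sec:method}

We first show that finding~\eqref{eq:closure} solves the whole exact closure
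problem. We then determine how much data this takes, and give the algorithm.

\subsection{Nonlinear coordinate transformations reduce to linear ones}
\label{sec:linear}

Locality allows us to adjust linearly independent moments independently of each
other, by perturbing $u$ at different places.

\begin{lemma}\label{lem:indep}
Let $F=(F_1,\dots,F_p)$ be linearly independent moments and let $u_*\in\Sch$.
There is $h_0\in C_c^\infty$ with the following property. For every small
$s\ne0$ there are $h_1,\dots,h_p\in C_c^\infty$ such that
$\varepsilon\mapsto F(u_*+sh_0+\sum_j\varepsilon_jh_j)$ is a local diffeomorphism
of $\R^p$ at $0$.
\end{lemma}

\begin{proof}
Write $dF_i(u)[h]=\int\cE_i\cdot h\,dx$, where the Euler--Lagrange expression
$\cE_i$ is smooth, and analytic in the jet. A moment with zero differential is
zero, so the $\cE_i$ are linearly independent functions of $x$ and the jet.
Hence there are points $x_j$, jets $\zeta_j$ and components $\kappa_j$,
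$1\le j\le p$, with $\det[\cE_i^{\kappa_j}(x_j,\zeta_j)]\ne0$. By continuity we
may take the $x_j$ distinct. Choose $h_0$ so that $u_*+h_0$ has jet $\zeta_j$ at
each $x_j$.

The same determinant, evaluated on the jets of $u_*+sh_0$, is analytic in
$s\in\R$ and nonzero at $s=1$. It is therefore nonzero for all small $s\neq0$.
For such $s$, let $h_j$ be a bump of unit mass at $x_j$ in component $\kappa_j$.
As the bumps concentrate, $\det[dF_i(u_*+sh_0)[h_j]]$ tends to that nonzero
determinant.
\end{proof}

Say that a scalar quantity $Y(u)$ has \emph{no finite-dimensional model on $U$}
if for every $q\ge1$ there is $\delta_q>0$ such that
\begin{equation}\label{eq:floor}
\sup_{u\in U,\ 0\le t\le T}\bigl|Y(\Phi_tu)-\widehat Y(z(u),t)\bigr|\ge\delta_q
\end{equation}
for every continuous encoder $z:U\to\R^q$ and every function $\widehat Y$. This
covers all Neural ODEs with $q$ latent variables, whatever their width and depth,
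even if the encoder sees the entire initial field.

\begin{theorem}\label{thm:linear}
Let $\Psi$ be $C^1$ on an open set containing the values of $\m$ along the
solutions that start in $U$.
\begin{enumerate}
\item[(a)] Suppose that $\Psi=(\Psi_1,\dots,\Psi_q)$ satisfies
$\frac{d}{dt}\Psi(\m)=f(\Psi(\m),t)$ along these solutions, for an arbitrary
function $f$. Then $\nabla\Psi_l(\m(u))\in W_*$ for all $l$ and all $u\in U$.
\item[(b)] Suppose that $\Psi$ is scalar and $\nabla\Psi(\m(u_*))\notin W_\tor$
for some $u_*\in U$. Then $\Psi(\m)$ has no finite-dimensional model on $U$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:indep}, the interior of $\m(U)$ is dense in $\m(U)$. Part (a)
says that $\Psi(\m)=\psi(\bA_*^\top\m)$ on each ball in that interior. If $\Psi$
is analytic on $\R^n$, this holds globally. Part (b) is sharp. The moments in
$W_\tor$ and their derivatives span a finite-dimensional space closed under
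$\cL$, so every function of them has an exact latent model.

\begin{proof}
(a) Put $W^0=W$ and $W^{k+1}=\{F\in W^k:\cL F\in W^k\}$. This chain decreases to
$W_*$ in finitely many steps. Assume that $\nabla\Psi_l(\m(u))\in W^k$ for all
$l$ and all $u\in U$. Take a basis $F$ of $W^k$, extend it to a basis $(F,G)$ of
$W^k+\cL W^k$, and extend again to a basis $(F,G,H)$ of $W+\cL W$. Then
$\cL F=\bB_1F+\bB_2G$ with constant matrices.

Fix $u_*\in U$. Lemma~\ref{lem:indep} gives a family of data in $U$, passing
through $u_*+sh_0$, on which $(F,G,H)$ are coordinates ranging over an open box.
By assumption the differential of $\Psi_l(\m)$ is a combination of the $dF_i$.
So $\Psi(\m)=\psi(F)$ on the box, and $\nabla\Psi_l(\m)$ has coordinates
$\nabla\psi_l(F)$ in the basis $F$. The closed equation at $t=0$ reads
\[
\nabla\psi_l(F)\cdot(\bB_1F+\bB_2G)=f_l(\psi(F),0).
\]
Varying $G$ at fixed $F$ gives $\bB_2^\top\nabla\psi_l(F)=0$, which says that
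$\nabla\Psi_l(\m)\in W^{k+1}$. Letting $s\to0$ gives the same at $u_*$ and
completes the induction.

(b) The space $\mathcal M=\sum_{j\ge0}\cL^jW$ is a finitely generated module over
the polynomial ring, acting through $\cL$. By the structure theorem for such
modules,
\begin{equation}\label{eq:module}
\mathcal M=\mathcal M_\tor\oplus
\operatorname{span}\{\cL^je_\alpha:\ j\ge0,\ 1\le\alpha\le\alpha_0\},
\end{equation}
where the $\cL^je_\alpha$ are linearly independent, $\mathcal M_\tor$ is
finite-dimensional and invariant, and $W_\tor=W\cap\mathcal M_\tor$. Let $w$ be a
basis of $\mathcal M_\tor$. For some $\ell$ we can write $\m=\bB_3w+\bB_4\xi$
with $\xi=(\cL^je_\alpha)_{j\le\ell,\,\alpha}$. The hypothesis says that
$\bB_4^\top\nabla\Psi(\m)\ne0$ at $u_*$, and hence near $u_*$.

Apply Lemma~\ref{lem:indep} to $w$ and the $\cL^je_\alpha$ with
$j<(\ell+1)(q+1)$, and hold $w$ fixed. We obtain a smooth family $u_\eta\in U$
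near $u_*$, with $\eta$ near some $\eta^0$, such that
\[
\partial_t^j\,e_\alpha(\Phi_tu_\eta)\big|_{t=0}=\eta_{\alpha j},
\qquad j<(\ell+1)(q+1).
\]
Since $w$ solves a closed linear ODE, $w(\Phi_tu_\eta)$ does not depend on $\eta$.

Let $t_i=i\Delta$ for $0\le i\le q$. The vectors $\xi_i=\xi(\Phi_{t_i}u_\eta)$
are the Hermite interpolation data of the functions
$t\mapsto e_\alpha(\Phi_tu_\eta)$ at the nodes $t_i$, each of multiplicity
$\ell+1$. An invertible linear map takes these data to the Newton divided
differences of orders $j<(\ell+1)(q+1)$. As $\Delta\to0$, the divided differences
converge to $\eta_{\alpha j}/j!$, together with their $\eta$-derivatives. So for
small $\Delta$ the map $\eta\mapsto(\xi_0,\dots,\xi_q)$ is a local diffeomorphism
at $\eta^0$.

In these coordinates $Y_i=\Psi(\m(\Phi_{t_i}u_\eta))$ depends only on $\xi_i$,
with nonzero gradient if $\Delta$ is small. Thus $\eta\mapsto(Y_0,\dots,Y_q)$ is
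a submersion at $\eta^0$. It has a continuous right inverse on a closed ball in
$\R^{q+1}$, whose radius we write as $\delta_q\sqrt{q+1}$. Compose this inverse
with $\eta\mapsto z(u_\eta)\in\R^q$. By the Borsuk--Ulam theorem, two antipodal
points of the boundary sphere have the same code $z$. For the corresponding
data the predictions agree, while some $Y_i$ differs by at least $2\delta_q$.
This proves~\eqref{eq:floor}.
\end{proof}

\begin{remark}\label{rem:features}
Taking $\Psi$ to be the identity shows that if a family of moments closes at
all, then its equations are linear. Nonlinear features are therefore never
needed for an exact closure of the moments themselves. Nonlinear equations such
as the one for the width $\sqrt{I_2}$ are images of~\eqref{eq:closure}. Locality
is essential: for $u_t=u_{xx}+u(1-\int u)$ the mass obeys a logistic equation.
\end{remark}

\subsection{Identification from sparsely sampled data}

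Let the pairs $(\bx_i,\by_i,\tau_i)$ come from i.i.d.\ copies of a random state
$v$ and gap $\tau\in(0,T]$. No smallness of $T$ is required. We use the following
conditions, which are verified in Section~\ref{sec:examples}.
\begin{itemize}
\item[(S1)] Given $v$, the law of $\tau$ has no atoms.
\item[(S2)] $\mathbb P(G(\Phi_\tau v)=0)=0$ for every nonzero $G\in W+\cL W$.
\item[(S2$'$)] $\mathbb P(G(\Phi_\tau v)=0)<1$ for every nonzero $G\in W+\cL W$.
\end{itemize}

A \emph{mode} is an exponential polynomial $\ba:\R\to\C^n$. With the bilinear dot
product, it \emph{fits} a pair if
\begin{equation}\label{eq:fit}
\by\cdot\ba(s)=\bx\cdot\ba(s+\tau)\qquad\text{for all }s .
\end{equation}
The loss~\eqref{eq:loss} vanishes exactly when the columns of
$\bA e^{s\bT^\top}$ fit all pairs. A mode is \emph{true} if
$\cL(\ba(s)\cdot\m)=\ba'(s)\cdot\m$ for all $s$, and \emph{false} otherwise. The
values of a true mode span an invariant subspace. Hence the true modes are the
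functions $\bA_*e^{s\bT_*^\top}\mathbf c$ with $\mathbf c\in\C^r$, and they fit
every pair.

\begin{lemma}\label{lem:false}
Assume (S1). A given false mode fits a random pair with probability zero under
(S2), and with probability less than one under (S2$'$).
\end{lemma}

\begin{proof}
Choose $s$ with $G=\cL(\ba(s)\cdot\m)-\ba'(s)\cdot\m\ne0$. Fix $v$, and let $Z$ be
the set of gaps for which~\eqref{eq:fit} holds. At a non-isolated $\tau\in Z$ we
may differentiate~\eqref{eq:fit} in $\tau$ as well as in $s$. This gives
\[
\cL(\ba(s)\cdot\m)(\Phi_\tau v)=\bx\cdot\ba'(s+\tau)=\by\cdot\ba'(s),
\]
so $G(\Phi_\tau v)=0$. The isolated points of $Z$ are countable and have
probability zero by (S1). Now apply (S2) or (S2$'$) to a nonzero real or
imaginary part of $G$.
\end{proof}

\begin{theorem}\label{thm:count}
Assume (S1) and (S2). If $N\ge n+1$, then almost surely every mode that fits all
$N$ pairs is true. In particular, every zero of the loss~\eqref{eq:loss}, of any
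rank, is a true closure. If $N\le n$ and $W_*\ne0$, then almost surely false
modes $e^{\lambda s}\bb$ fit all pairs for infinitely many $\lambda$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:false} and independence give the following fact.

$(*)$ Let a finite-dimensional space of modes be determined by the first $j$
pairs and contain a false mode. Then almost surely the modes in it that fit pair
$j+1$ form a proper subspace.

Let $\mathbf M_j(\lambda)$ have rows $(\by_i-e^{\lambda\tau_i}\bx_i)^\top$,
$i\le j$, and put $d_j(\lambda)=\dim\ker\mathbf M_j(\lambda)$. This is the
dimension of the space of modes $e^{\lambda s}\bb$ that fit the first $j$ pairs.
Let $d_*(\lambda)$ be the dimension of the true ones. Fix $\lambda_0$ with
$d_*(\lambda_0)=0$. By $(*)$, almost surely $d_j(\lambda_0)=n-j$ for $j\le n$.
Some $j\times j$ minor of $\mathbf M_j$ is thus a nonzero entire function. So
$d_j(\lambda)=n-j$ outside a countable set $\Lambda_j$ determined by the first
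$j$ pairs.

We claim that almost surely
\[
d_j(\lambda)\le\max\{n-j+1,\ d_*(\lambda)\}\qquad
\text{for all }\lambda\in\C,\ 1\le j\le n+1 .
\]
The case $j=1$ is trivial. If $\lambda\notin\Lambda_j$, then
$d_{j+1}(\lambda)\le d_j(\lambda)=n-j$. Applying $(*)$ to each of the countably
many $\lambda\in\Lambda_j$ gives
$d_{j+1}(\lambda)\le\max\{d_j(\lambda)-1,d_*(\lambda)\}$. The claim follows.
Hence $d_{n+1}=d_*$, and all fitting modes of the form $e^{\lambda s}\bb$ are true.

The space of fitting modes is invariant under $\partial_s$. It is therefore
spanned by fitting modes of the form $e^{\lambda s}$ times a polynomial. Suppose
that one of these is false, and take such an $\ba$ of least degree. The degree is
positive, so $(\partial_s-\lambda)\ba$ is a nonzero true mode. Thus $\lambda$ is
an eigenvalue of $\bT_*$, and $\ba$ lies in
\[
\mathcal V_\lambda=\{\ba=e^{\lambda s}\times\text{polynomial}:\
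(\partial_s-\lambda)\ba\text{ is true}\}.
\]
These finitely many spaces do not depend on the sample. The kernel of
$\partial_s-\lambda$ has dimension $n$, so the true modes have codimension at
most $n$ in $\mathcal V_\lambda$. By $(*)$, almost surely no false mode in
$\mathcal V_\lambda$ fits $n$ pairs. This proves the first assertion.

If $N<n$, then $\mathbf M_N(\lambda)$ has a kernel for every $\lambda$. If $N=n$,
then $\det\mathbf M_n$ is a nonzero exponential sum. It vanishes at an eigenvalue
of $\bT_*$, so it has at least two terms. By Hadamard's factorization theorem it
has infinitely many zeros, and at most $r$ of them are eigenvalues.
\end{proof}

\subsection{Computing the closure without optimization}

Algorithm~\ref{alg} first computes a polynomial $p$ whose roots include all true
exponents. The solutions of $p(\partial_s)\ba=0$ form a finite-dimensional space,
on which~\eqref{eq:fit} is a linear condition. For $p$ monic of degree $k$, let
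$\bS\in\R^{nk\times nk}$ be its block companion matrix and $\bm\Pi$ the
projection onto the first block. The real solutions are then
\[
\ba_\bb(s)=\bm\Pi e^{s\bS}\bb,\qquad \bb=(\ba(0),\dots,\ba^{(k-1)}(0))\in\R^{nk}.
\]

\begin{algorithm}[ht]
\caption{Direct recovery of the maximal closure}\label{alg}
\SetKwInput{KwReq}{Required}
\KwReq{Measured pairs $\bz_i=(\bx_i,\by_i)\in\R^{2n}$ and gaps $\tau_i$; noise
level $\sigma$; radius $R$; threshold $\theta$.}
\KwOut{$\widehat r$, $\widehat\bA$, $\widehat\bT$.}
Set $\bQ_i=\bz_i\bz_i^\top-\sigma^2\mathbf I$ and, in block notation,
$\bH(\lambda)=\frac1N\sum_i(\bQ_i^{yy}-e^{\lambda\tau_i}\bQ_i^{yx})$\;
Compute $s_j=\frac1{2\pi i}\oint_{|\lambda|=R}\lambda^j
\operatorname{tr}(\bH^{-1}\bH')\,d\lambda$ for $0\le j\le k$, where $k=s_0$.
If $k=0$, return $\widehat r=0$\;
By Newton's identities, form the monic $p$ of degree $k$ whose roots have power
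sums $s_1,\dots,s_k$, and its matrix $\bS$\;
With $\mathbf C_{ij}=\begin{bmatrix}-\bm\Pi e^{\tau_i\bS}\\ \bm\Pi\end{bmatrix}\bS^j$,
form $\bG=\frac1N\sum_i\sum_{j<k}\mathbf C_{ij}^\top\bQ_i\mathbf C_{ij}$\;
Let the $\widehat r$ columns of $\bV$ be orthonormal eigenvectors for all
eigenvalues of $\bG$ that are at most $\theta$\;
Take the polar decomposition $\bm\Pi\bV=\widehat\bA\mathbf Z$ and set
$\widehat\bT=(\mathbf Z\bV^\top\bS\bV\mathbf Z^{-1})^\top$\;
\end{algorithm}

By the argument principle, the roots of $p$ are the zeros of $\det\bH$ in
$|\lambda|<R$, with multiplicity. We measure the error in a way that does not
depend on the choice of orthonormal basis:
\[
\err=\|\widehat\bA\widehat\bA^\top-\bA_*\bA_*^\top\|
+\|\widehat\bA\widehat\bT\widehat\bA^\top-\bA_*\bT_*\bA_*^\top\| .
\]
Repeated eigenvalues and Jordan blocks are allowed.

\begin{theorem}\label{thm:alg}
Assume (S1), and let $R$ exceed the spectral radius of $\bT_*$.
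\begin{enumerate}
\item[(a)] Assume (S2), $N\ge n+1$ and $\sigma=\theta=0$. Almost surely, for all
such $R$ outside a discrete set, $\widehat r=r$ and $\err=0$. For any small fixed
$\theta>0$, perturbing the snapshots by a sufficiently small amount $\varepsilon$
leaves $\widehat r=r$ and gives $\err=O(\varepsilon)$.
\item[(b)] Assume (S2$'$) and that $\bx,\by$ are bounded. Let the snapshots carry
independent $\mathcal N(0,\sigma^2\mathbf I)$ errors with
$0\le\sigma\le\sigma_0$, and take $\theta=N^{-1/4}$. For all such $R$ outside a
discrete set there are $C,c,N_0>0$, independent of $\sigma$, such that for
$N\ge N_0$ and $2\le\beta\le c\sqrt N$,
\[
\mathbb P\Bigl(\widehat r=r\ \text{ and }\ \err\le C\sigma\sqrt{\beta/N}\Bigr)
\ge1-2e^{-\beta}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The algorithm sees the data only through the matrix-valued measure
$\mu=\frac1N\sum_i\bQ_i\delta_{\tau_i}$ on $[0,T]$. Let $\mu_0$ be the noiseless
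empirical measure in case (a), and its expectation in case (b). Write
$\langle\cdot\rangle$ for the corresponding average.

\emph{Step 1: the output at $\mu_0$ is exact.} The matrix
$\langle\by\by^\top\rangle$ is positive definite. In case (b) this follows from
(S2$'$). In case (a), (S2) shows that each new $\by_i$ almost surely avoids any
proper subspace spanned by its predecessors. Since
$\bH(\lambda)\to\langle\by\by^\top\rangle$ as $\lambda\to-\infty$, the entire
function $\det\bH$ is not identically zero. We exclude the radii $R$ that are
moduli of its zeros.

Put $\bB=\bT_*^\top$. From $\by^\top\bA_*=\bx^\top\bA_*e^{\tau\bB}$ we get
\begin{equation}\label{eq:factor}
\bH(\lambda)\bA_*=\Bigl\langle\by\bx^\top\bA_*
\int_0^\tau e^{t\bB}e^{(\tau-t)\lambda}\,dt\Bigr\rangle(\bB-\lambda\mathbf I).
\end{equation}
Completing $\bA_*$ to an orthogonal matrix shows that
$\det(\bB-\lambda\mathbf I)$ divides $\det\bH$, and hence divides $p$. By the
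Cayley--Hamilton theorem, every real true mode is of the form $\ba_\bb$.

Let $\varphi_\bb(s)=\by\cdot\ba_\bb(s)-\bx\cdot\ba_\bb(s+\tau)$. Then
\[
\bb^\top\bG\bb=\Bigl\langle\sum_{j<k}|\varphi_\bb^{(j)}(0)|^2\Bigr\rangle,
\qquad p(\partial_s)\varphi_\bb=0 .
\]
So $\bb\in\ker\bG$ exactly when $\ba_\bb$ fits all pairs in case (a), or almost
every pair in case (b). By Theorem~\ref{thm:count} or Lemma~\ref{lem:false},
respectively, this happens exactly when $\ba_\bb$ is true. Therefore $\ker\bG$ is
$\bS$-invariant, and $\bm\Pi$ maps it isomorphically onto $W_*$, carrying $\bS$
to $\cL$. The last line of the algorithm writes this map in an orthonormal basis.

\emph{Step 2: the output is Lipschitz near $\mu_0$.} Let
$\Lambda=1+\max\{R,2\sup\|\bS\|\}$, where the supremum is over monic polynomials
of degree $k=k(\mu_0)$ with roots in $|\lambda|\le R$. Put
\[
\|\mu\|=\sum_{j\ge0}\frac{\Lambda^j}{j!}\Bigl\|\int\tau^j\,d\mu\Bigr\| .
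\]
Expanding the exponentials shows that $\bH$ and $\bH'$ on the contour are bounded
linear functions of $\mu$. It also shows that $\bG$ is jointly Lipschitz in
$(\mu,p)$ for bounded $\mu$. Near $\mu_0$ the matrix $\bH$ stays invertible on
the contour. Hence the integer $s_0$ is constant, and $p$, $\bS$ and $\bG$ are
Lipschitz in $\mu$.

Let $\gamma$ be the least positive eigenvalue of $\bG(\mu_0)$, or $1$ if there is
none. On some ball $\|\mu-\mu_0\|\le\varepsilon_0$, exactly $r$ eigenvalues of
$\bG$ lie in $(-\gamma/4,\gamma/4)$, and the others exceed $3\gamma/4$. The
spectral projector for the lowest $r$ eigenvalues is therefore Lipschitz. After
shrinking $\varepsilon_0$, the map $\bm\Pi$ stays injective on its range. The
matrices $\widehat\bA\widehat\bA^\top$ and $\widehat\bA\widehat\bT\widehat\bA^\top$
formed from this range are smooth functions of the projector and of $\bS$, so
they are Lipschitz too. A perturbation of the snapshots of size $\varepsilon$
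changes $\mu$ by $O(\varepsilon)$. This proves (a) for $0<\theta<3\gamma/4$.

\emph{Step 3: noise.} Let $\mu_N$ and $\widetilde\mu_N$ be the noiseless and
noisy empirical measures. Given the noiseless data, the change in each entry of
$\bQ_i$ is centered and has sub-exponential norm at most $C\sigma$. By
Bernstein's inequality~\cite[Section 2.8]{Vershynin}, an average of $N$
independent centered variables of sub-exponential norm at most $1$ has $L^\beta$
norm at most $C\sqrt{\beta/N}$ for $2\le\beta\le N$. So the $L^\beta$ norms of
$\int\tau^jd(\widetilde\mu_N-\mu_N)$ and $\int\tau^jd(\mu_N-\mu_0)$ are at most
$C\sigma T^j\sqrt{\beta/N}$ and $CT^j\sqrt{\beta/N}$. Sum over $j$ and apply
Markov's inequality. With probability at least $1-2e^{-\beta}$,
\[
\|\widetilde\mu_N-\mu_N\|\le C\sigma\sqrt{\beta/N},\qquad
\|\mu_N-\mu_0\|\le C\sqrt{\beta/N}.
\]
For $\beta\le c\sqrt N$ and large $N$, both measures lie in the ball of Step 2.

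Identity~\eqref{eq:factor} also holds for $\mu_N$, so $\ker\bG(\mu_N)$ contains
all real true modes. The lowest $r$ eigenvalues of $\bG(\mu_N)$ are thus zero,
and their eigenvectors give the exact answer. By Step 2, the lowest $r$
eigenvalues of $\bG(\widetilde\mu_N)$ are at most
$C\sigma\sqrt{\beta/N}\le N^{-1/4}<3\gamma/4$, if $c$ is small and $N$ is large.
Hence $\widehat r=r$ and $\err\le C\|\widetilde\mu_N-\mu_N\|$.
\end{proof}

\begin{remark}[The rate is optimal]\label{rem:lower}
Let $\bT_*\ne0$, and sample at bounded times on trajectories along which $\cL\m$
is bounded. Compare~\eqref{eq:pde} with $u_t=(1-h)P$, keeping the initial data
and the sampling times. The new generator is $(1-h)\bT_*$, and each noiseless
pair moves by at most $C_1h$. The Kullback--Leibler divergence between the two
experiments is thus at most $NC_1^2h^2/(2\sigma^2)$. For
$h=\sigma/(C_1\sqrt N)<1$, Pinsker's inequality bounds their total variation
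distance by $1/2$. Consequently every estimator has $\err\ge h\|\bT_*\|/2$ with
probability at least $1/4$ for one of the two equations.
\end{remark}

\section{Case examples}\label{sec:examples}

We consider three sampling designs, each of which satisfies (S1).
\begin{itemize}
\item[(I)] Each pair uses a fresh random initial datum and an independent uniform
gap in $(0,T]$.
\item[(II)] One trajectory is observed at time $0$ and at $N$ independent uniform
times in $(0,T]$. Each later snapshot is paired with the first.
\item[(III)] Each pair consists of two independent uniform times on one
trajectory.
\end{itemize}
Design (II) uses only $N+1$ snapshots. Designs (I) and (III) do not reuse
snapshots, as Theorem~\ref{thm:alg}(b) requires.

For a basis $G_1,\dots,G_p$ of $W+\cL W$, define the Wronskian
$\mathcal W(u)=\det[\cL^{j-1}G_i(u)]_{i,j\le p}$. Suppose that the zeros of a
nonzero $G\in W+\cL W$ along a trajectory accumulate at time $t$. Then all time
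derivatives of $G$ vanish there, so $\mathcal W(u(t))=0$. Hence, in designs (II)
and (III),
\begin{equation}\label{eq:wronski}
\mathcal W(u(t))\ne0\text{ for a.e. }t\ \Longrightarrow\ \text{(S2)},\qquad
\mathcal W(u(0))\ne0\ \Longrightarrow\ \text{(S2$'$)} .
\end{equation}

A \emph{random perturbation} of $u_0\in\Sch$ is $u=u_0+\sum_j\omega_jh_j$. Here
the $h_j$ have dense span in $\Sch$ and are summable in every seminorm, and the
$\omega_j$ are independent with densities on $[-1,1]$. The perturbation may be
arbitrarily small. The next statement is proved in Appendix~\ref{app:generic}.

\begin{proposition}\label{prop:generic}
Suppose that the flow is continuous, that each $\Phi_t$ is a bijection of $\Sch$,
and that $G\circ\Phi_t$ is analytic on finite-dimensional affine subspaces for
every moment $G$. Let $u$ be a random perturbation of any $u_0$. Then design (I)
satisfies (S2). If the eigenspaces of $\cL$ on $\mathcal M_\tor$ are
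one-dimensional, then for almost every $u$ designs (II) and (III) on the
trajectory of $u$ also satisfy (S2).
\end{proposition}

The NLS experiments of~\cite{CYKZ} use the datum
\begin{equation}\label{eq:gauss}
u_0(x)=a_0e^{-(x-5)^2/2},\qquad a_0=1.88 .
\end{equation}
On its trajectory, $E+I_2/2$ is a positive constant, $\ddot V_1=-4V_1$, and
\[
\dot V_1(0)=a_0^2\sqrt\pi\,\Bigl(\frac{4g_0a_0^4}{3\sqrt3}-50\Bigr)\ne0
\qquad(g_0=0\text{ or }1).
\]
So, as functions of time, $I_2,V_1,E$ form a basis of
$\operatorname{span}\{1,\cos2t,\sin2t\}$.

\subsection{An analytically closed moment system}

In Example~\ref{ex:1} we have $W+\cL W=W$. On the trajectory
of~\eqref{eq:gauss}, a nonzero element of $W$ is a nonzero trigonometric
polynomial, so (S2) holds for every $T$. By Theorem~\ref{thm:alg}(a), five
snapshots in design (II) recover~\eqref{eq:virial} exactly, almost surely.

\subsection{Closure after a coordinate transformation}

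\begin{corollary}\label{cor:quintic}
In Example~\ref{ex:2}, $W_*=W_\tor=\operatorname{span}\{I_2,V_1,K+J\}$, and the
following hold.
\begin{enumerate}
\item[(a)] On any open set $U$ of data, a $C^1$ function $\Psi(I_2,V_1,K,J)$ has
no finite-dimensional model unless $\partial_K\Psi=\partial_J\Psi$ on $\m(U)$.
\item[(b)] For every $T$ and almost every random perturbation of any datum, six
snapshots in design (II) almost surely give $r=3$, the transformation $E=K+J$
and~\eqref{eq:virial}, exactly. Five snapshots admit infinitely many false modes.
For the datum~\eqref{eq:gauss} itself, both statements hold for all $T$ below
some $T_0>0$.
\item[(c)] For the datum~\eqref{eq:gauss} and every $T$, design (III) attains the
optimal rate of Theorem~\ref{thm:alg}(b).
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $p(\cL)J=0$ with $p\ne0$. The terms of degree six in $u$ give
$p(\cL_0)J=0$, where $\cL_0$ is the derivative along the linear oscillator. For
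the linear solution with datum $e^{-x^2/(2b^2)}$,
\[
\int|u|^6\,dx=\frac{\sqrt{\pi/3}\;b^3}{b^2\cos^2t+b^{-2}\sin^2t}.
\]
For $b=2$ this has complex poles, so it is not an exponential polynomial. This
contradiction shows that the $\cL^jJ$ span a free module. With~\eqref{eq:virial},
it follows that $\mathcal M_\tor=\operatorname{span}\{I_2,V_1,E\}=W_\tor=W_*$.
Part (a) is now Theorem~\ref{thm:linear}(b).

The eigenvalues $0,\pm2i$ are simple, so Proposition~\ref{prop:generic} applies.
Theorems~\ref{thm:count} and~\ref{thm:alg}(a) with $n=4$ give (b) for perturbed
data. Appendix~\ref{app:gauss} shows that $\mathcal W(u_0)\ne0$
for~\eqref{eq:gauss}, and hence that $\mathcal W(u(t))\neq0$ on some $[0,T_0]$.
The rest follows from~\eqref{eq:wronski} and Remark~\ref{rem:lower}.
\end{proof}

\subsection{The non-closed system}

Fronts are not localized, so they need a separate statement. A \emph{front
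moment} is the integral of a polynomial in $x,u,u_x,\dots$ in which every
monomial contains a derivative of $u$. This class contains all the $M_k$ and is
preserved by $\cL$. Call a front moment \emph{null} if its Euler--Lagrange
expression vanishes. Equivalently, it depends only on $u_-$. Since $u_-$ obeys a
closed equation, $\cL$ preserves null moments.

Let $U$ be a set of fronts that contains, with each member, its small
perturbations along any finite family in $C_c^\infty$. The fronts with $u_x<0$ are
an example. Encoders need only be continuous along such families.

\begin{theorem}\label{thm:fkpp}
Let $\m$ be any finite family of front moments for~\eqref{eq:fkpp}, and let
$\Psi$ be a scalar $C^1$ function. If the moment $\nabla\Psi(\m(u_*))\cdot\m$ is
not null for some $u_*\in U$, then $\Psi(\m)$ has no finite-dimensional model on
$U$. In Example~\ref{ex:3}, this applies to every
$\Psi(\mathcal I_1,\mathcal I_2,\mathcal I_3)$ whose derivative in $\mathcal I_2$
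or $\mathcal I_3$ is nonzero at some datum in $U$.
\end{theorem}

\begin{proof}
Let $F$ have Euler--Lagrange expression $\cE\ne0$. Differentiating
$\cL F=dF[P]$ shows that the expression of $\cL F$ is
\[
\partial_t\cE+D\,\partial_x^2\cE+\rho(1-2u)\cE ,
\]
with total derivatives taken along~\eqref{eq:fkpp}. Let $\cE_0$ be the part of
$\cE$ of highest degree in the jet. Let $\mathcal D$ be the total derivative along
$u_s=u^2$. The terms of one degree higher in the new expression are
\[
-\rho(\mathcal D\cE_0+2u\cE_0)=-\rho\,u^{-2}\,\mathcal D(u^2\cE_0).
\]
If they vanished, $u^2\cE_0$ would be constant along the flow
$u\mapsto(u^{-1}-s)^{-1}$. On jets with $u<0$ this flow exists for all $s\ge0$ and
tends to the zero jet. The polynomial $u^2\cE_0$ would then vanish on an open set,
contradicting $\cE_0\ne0$. Thus $\cL$ raises the degree of $\cE$ by exactly one,
and $p(\cL)F$ is not null for any $p\ne0$.

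Modulo null moments, the module generated by $\m$ is therefore torsion-free, and
hence free. So $\m=\m_0(u_-)+\bB_4\xi$, with $\xi$ as in the proof of
Theorem~\ref{thm:linear}(b), and the $\cL^je_\alpha$ have linearly independent
Euler--Lagrange expressions. The hypothesis gives
$\bB_4^\top\nabla\Psi(\m(u_*))\ne0$. The proof of Lemma~\ref{lem:indep} uses only
the independence of these expressions, and its perturbations leave $u_-$ fixed.
The proof of Theorem~\ref{thm:linear}(b) now applies with $u_-$ in place of $w$.

Finally, $M_0,M_1,M_2$ have expressions $0,-1,-2x$. At fixed $M_0\ne0$, the map
$(M_1,M_2)\mapsto(\mathcal I_2,\mathcal I_3)$ is a diffeomorphism. This gives the
last assertion.
\end{proof}

On such sets of fronts, the errors in position and width of the models
in~\cite{BCP,CYKZ} cannot be removed by richer features, by nonlinear
coordinates, or by finitely many additional moments.

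\section{Conclusions and future works}\label{sec:conclusion}

For localized solutions of analytic local PDEs, all exact closures of a family of
moments are functions of one linear system. Under explicit nondegeneracy
conditions, that system is determined by $n+1$ irregular snapshot pairs. It can
be computed without optimization and estimated from noisy data at the optimal
rate.

These results have limits. Theorems~\ref{thm:linear} and~\ref{thm:fkpp} concern
models that remain valid under perturbations of the initial field. They do not
exclude exact models on a finite-dimensional family of solutions, or useful
approximations, and we have not determined how fast $\delta_q$ decays.
Algorithm~\ref{alg} needs the noise level and a bound on the exponents. Its
analysis takes the contour integrals as exact, and its constants depend on the
gap $\gamma$ and on $\bH^{-1}$ along the contour. Its conditioning in
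floating-point arithmetic remains to be tested. Equations with time-dependent
coefficients or nonlocal terms are natural next cases.

\appendix
\section*{Appendix}
Here we verify the sampling conditions used in Section~\ref{sec:examples}.

\section{Generic Data: Proof of Proposition~\ref{prop:generic}}\label{app:generic}

Let $\mathcal G$ be a polynomial in moments that is not identically zero on
$\Sch$, and fix $t$. We claim that $\mathcal G(\Phi_tu)\ne0$ almost surely.
Suppose not. By Fubini's theorem there is a point $\omega$ such that, for every
$k$, the zero set has positive measure in the slice through $\omega$ along the
first $k$ coordinates. By analyticity, $\mathcal G\circ\Phi_t$ vanishes on
\[
u_0+\sum_{j>k}\omega_jh_j+\operatorname{span}\{h_1,\dots,h_k\}.
\]
Letting $k\to\infty$ shows that it vanishes on $u_0+\operatorname{span}\{h_j\}$,
and hence on $\Sch$. This is impossible because $\Phi_t$ is onto.

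The claim and Fubini's theorem give (S2) in design (I). By~\eqref{eq:wronski},
they also give it in designs (II) and (III), once we show that
$\mathcal W\not\equiv0$.

By~\eqref{eq:module}, $\mathcal W$ is a polynomial in $w$ and finitely many
$\cL^je_\alpha$. By Lemma~\ref{lem:indep} these variables fill an open set, so it
suffices to show that the polynomial is nonzero. Write $\cL w=\bB w$. The
hypothesis on the eigenspaces provides a cyclic vector $w_0$ for $\bB$. Map
$\mathcal M$ linearly to the analytic functions of $t$ by
\[
w\mapsto e^{t\bB}w_0,\qquad \cL^je_\alpha\mapsto\partial_t^je^{\alpha t^2}.
\]
This map carries $\cL$ to $\partial_t$. It is injective, for the following
reason. The function $\partial_t^je^{\alpha t^2}$ is $e^{\alpha t^2}$ times a
polynomial of degree $j$, so comparing growth rates removes these terms from any
linear relation. Cyclicity of $w_0$ removes the rest. The images of
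$G_1,\dots,G_p$ are thus linearly independent analytic functions, and their
Wronskian is nonzero at some $t$. That Wronskian is a value of our polynomial.
\qed

\section{The Gaussian Datum}\label{app:gauss}

We show that $\mathcal W(u_0)\ne0$ for~\eqref{eq:gauss} with $g_0=1$. In a
harmonic trap, translating the datum changes the solution only by a
time-dependent translation and a phase. So $J(t)$ may be computed from the datum
$a_0e^{-x^2/2}$. This datum is real, so $J$ is even in $t$.

We compute Taylor coefficients at $t=0$ pointwise in $x$. Writing $u=e^{R+iS}$,
\[
R_t=-R_xS_x-\tfrac12S_{xx},\qquad
S_t=\tfrac12(R_{xx}+R_x^2-S_x^2-x^2)-e^{4R}.
\]
Put $Q=a_0^4e^{-2x^2}$, $R=\log a_0-x^2/2+t^2R_2+\cdots$ and
$S=tS_1+t^3S_3+\cdots$. Matching powers of $t$ gives
\begin{gather*}
S_1=-\tfrac12-Q,\qquad R_2=(6x^2-1)Q,\\
3S_3=\tfrac12R_2''-xR_2'-\tfrac12(S_1')^2-4QR_2
=(72x^4-84x^2+8)Q+(4-32x^2)Q^2 .
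\end{gather*}
After an integration by parts in each coefficient,
$\dot J=-\frac23\int e^{6R}S_{xx}\,dx=-\frac23a_0^6\,(c_1t+c_3t^3+\cdots)$, where
\begin{align*}
c_1&=\int e^{-3x^2}(4-16x^2)Q\,dx=\tfrac{12}5a_0^4\sqrt{\pi/5},\\
c_3&=\int e^{-3x^2}\bigl[(36x^2-6)S_3+6R_2S_1''\bigr]dx\\
&=\int e^{-3x^2}\bigl[(864x^6-1152x^4+264x^2-16)Q
-(960x^4-352x^2+32)Q^2\bigr]dx\\
&=-\tfrac{56}5a_0^4\sqrt{\pi/5}-\tfrac{1056}{49}a_0^8\sqrt{\pi/7}.
\end{align*}
The function $\phi=(\partial_t^3+4\partial_t)J$ is odd, and
\[
\dot\phi(0)=-\tfrac23a_0^6(6c_3+4c_1)
=\tfrac{192}5a_0^{10}\sqrt{\pi/5}+\tfrac{4224}{49}a_0^{14}\sqrt{\pi/7}>0 .
\]

The space $W+\cL W$ has basis $I_2,V_1,E,J,\cL J$. Suppose that
$G=G_0+b_1J+b_2\cL J$, with $G_0\in W_*$, vanishes at $t=0$ together with its
first four time derivatives. The operator $\partial_t^3+4\partial_t$ annihilates
$G_0$, so $b_1\phi+b_2\dot\phi$ and its derivative vanish at $0$. Since
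$\phi(0)=\ddot\phi(0)=0$ and $\dot\phi(0)\ne0$, we get $b_1=b_2=0$. Then $G_0=0$,
because $I_2,V_1,E$ form a fundamental system for $\partial_t^3+4\partial_t$
along this trajectory. Hence $\mathcal W(u_0)\ne0$. \qed

\end{document}
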